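\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fx}{\F\langle X\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\rank}{rank}

\title{Help Polynomials, Ideals, and the Remote Point Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the exponential lower bound of Arvind and
  Srinivasan for noncommutative Algebraic Branching Programs (ABPs)
  with help polynomials of high degree. The idea is to work modulo the
  ideal that the help polynomials generate. The lower bound then
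  follows from Nisan's argument for ordinary ABPs and one dimension
  count. The proof applies directly to inhomogeneous programs, and it
  does not need the original assumption that the help polynomials have
  more than half the degree of the hard polynomial. We also give short
  proofs of the companion lower bound for help polynomials of low
  degree, and of the Arvind--Srinivasan algorithm for the Remote Point
  Problem in the rank metric.
\end{abstract}

\section{Introduction}

Once we have lower bounds for a model of computation, we can ask
whether they survive when the model is handed some arbitrary functions
for free. Cai \cite{Ca} studied this question for constant-depth
Boolean circuits. Arvind and Srinivasan \cite{AS} raised it for
noncommutative algebraic branching programs, for which Nisan \cite{N}
had proved exponential lower bounds by a rank argument.

The problem is the following. We are given a degree $d$ and a set $H$
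of $m$ \emph{help polynomials} in $n$ noncommuting variables. An ABP
may use both the variables and the help polynomials in its edge labels.
We must find a homogeneous polynomial $F$ of degree $d$ that still has
no small ABP. In general $F$ has to depend on $H$. Following
\cite[Section~6]{AS}, we call $F$ \emph{explicit} if its coefficients
can be computed deterministically from those of $H$ in time polynomial
in $m$ and $n^d$. The field is any field in which arithmetic and
Gaussian elimination take polynomial time. (If we count field
operations instead, any field will do.)

The main lower bound of Arvind and Srinivasan
\cite[Theorem~14]{AS}\footnote{Numbers refer to the arXiv version of
\cite{AS}.} is this: if $d$ is even and the help polynomials are
homogeneous of degree at least $(\frac12+\epsilon)d$, then some explicit
$F$ of degree $d$ requires homogeneous ABPs of size
\begin{equation}\label{eq_AS}
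\left\lfloor \frac{n^{\epsilon d/2}}{2md}\right\rfloor .
\end{equation}
Their proof, the only earlier one we know of, cuts the ABP at degree
$d/2$. An edge that carries a help polynomial can straddle the cut, and
most of the work goes into a decomposition theorem that describes the
contribution of such edges by twisted tensor products of matrices. This
reduces the lower bound to a rank-metric version of the Remote Point
Problem of Alon, Panigrahy and Yekhanin \cite{APY}. A separate
homogenization theorem extends the bound to general ABPs, with some
loss \cite[Corollary~17]{AS}.

\subsection*{Contributions of this paper}

\begin{enumerate}
\item We prove the bound (\ref{eq_AS}) with neither the decomposition
  theorem nor the homogenization theorem. We first discard everything
  that lies in the ideal generated by the help polynomials, and only
  then cut the program. At that point no edge can straddle the cut.
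  The whole proof is Lemma~\ref{lemma_cut} and
  Theorem~\ref{thm_main}. It gives the stronger bound
  $\floor{n^{\floor{\delta/2}}/2md}$, for general ABPs, when the help
  polynomials have degree at least $\delta$. Here $\delta$ is any
  integer with $2\leq\delta\leq d$.

\item The same argument gives the other lower bound of \cite{AS}, for
  help polynomials of degree at most $(1-\epsilon)d$, with no dependence
  on $m$ (Theorem~\ref{thm_low}).

\item We reprove the main algorithmic result \cite[Theorem~18]{AS} on
  the Remote Point Problem in the rank metric
  (Theorem~\ref{thm_rmp}). An observation about the first few rows of a
  matrix replaces the two-case construction of \cite{AS} and its use of
  lower bounds for sample spaces with limited independence.
\end{enumerate}

Several ingredients come from earlier work. Splitting paths at a given
degree is Nisan's idea \cite{N}. Choosing a few columns that are
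independent modulo the corresponding columns of a known space is the
idea of \cite[Theorem~10]{AS}, and our spanning set for that space is
essentially the one in \cite[Remark~9]{AS}, written as polynomials. That
an ideal with few generators of high degree is small is a crude form of
the counting of Golod and Shafarevich \cite{GS}. We prove everything
that we use. We do not treat the conditional results of \cite{AS} on
Boolean circuits, and we do not obtain lower bounds for help polynomials
of unrestricted degrees.

\section{Noncommutative Algebraic Branching Programs}

Let $\fx$ be the ring of polynomials over a field $\F$ in the
noncommuting variables $X=\{x_1,\ldots,x_n\}$, and let $X^k$ be the set
of monomials of degree $k$. We write $f(w)$ for the coefficient of the
monomial $w$ in $f$, and $f^{(j)}$ for the homogeneous part of $f$ of
degree $j$. Fix $d\geq 2$ and a set $H\subseteq\fx$ of $m\geq 1$
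polynomials. We assume $n\geq2$, since otherwise the bounds are trivial.

\begin{definition}
  An \emph{ABP with help polynomials $H$} is a directed acyclic graph
  with a source $s$ and a sink $t\neq s$, whose edges are labeled by
  $\F$-linear combinations of elements of $X\cup H$. It computes the
  sum, over all $s$-$t$ paths, of the product of the labels along the
  path, taken in order. Its \emph{size} is its number of vertices.
\end{definition}

The layered ABPs of \cite{AS}, homogeneous or not, are special cases of
this definition, so our lower bounds apply to them.

Let $a+b=d$. A homogeneous polynomial $f$ of degree $d$ has a unique
expression
\[
f=\sum_{w\in X^b}f_w\cdot w
\]
with each $f_w$ homogeneous of degree $a$. The map $f\mapsto f_w$ is
linear. Nisan's matrix $M_a(f)$ is the $n^a\times n^b$ matrix whose
columns are the coefficient vectors of the $f_w$.

For $\delta\geq2$, let $I_\delta$ be the linear span of
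\[
G_\delta=\{\,u\,h^{(j)}\,u' \mid h\in H,\ \delta\leq j\leq d,\
u \text{ and } u' \text{ monomials of total degree } d-j\,\}.
\]
This is the degree $d$ part of the two-sided ideal generated by the
$h^{(j)}$ with $j\geq\delta$. There are $(i+1)n^i$ pairs of monomials of
total degree $i$. Hence, for $2\leq\delta\leq d$,
\begin{equation}\label{eq_count}
|G_\delta|\ \leq\ m\sum_{i=0}^{d-\delta}(i+1)n^i\ \leq\
2m(d-1)\,n^{d-\delta}\ <\ 2md\,n^{d-\delta}.
\end{equation}

\section{Decomposition Modulo the Ideal}

Modulo $I_2$, an ABP with help polynomials splits just as an ordinary
ABP does.

\begin{lemma}\label{lemma_cut}
  Suppose an ABP with help polynomials $H$ computes a homogeneous
  polynomial $f$ of degree $d=a+b$. Then
  \[
  f=R+\sum_{v}p_vq_v,
  \]
  where $R\in I_2$, the sum is over the vertices of the ABP, and $p_v$
  and $q_v$ are homogeneous of degrees $a$ and $b$ respectively.
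\end{lemma}
\begin{proof}
  Write each label as the sum of its homogeneous parts and multiply
  out. We get one \emph{term} for each $s$-$t$ path with a choice of one
  part on each of its edges. The terms whose chosen degrees add up to
  $d$ have sum $f$, and we keep only these.

  For $j\geq2$, the degree $j$ part of a label is a linear combination
  of the $h^{(j)}$. So every term that uses such a part lies in $I_2$.
  Let $R$ be the sum of these terms.

  In any other term the chosen degrees are all $0$ or $1$, so their
  running total equals $a$ at some vertex of the path. Split the term at
  the first such vertex $v$. For a given $v$, the pieces before and
  after $v$ can be chosen independently. Hence the terms split at $v$
  add up to $p_vq_v$, where $p_v$ is the sum of the possible first
  pieces and $q_v$ is the sum of the possible second pieces.
\end{proof}

\section{Lower Bounds for ABPs with Help Polynomials}

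\subsection{The high degree case}

We now prove the main theorem.

\begin{theorem}\label{thm_main}
  Let $2\leq\delta\leq d$, and suppose $h^{(j)}=0$ for all $h\in H$ and
  $2\leq j<\delta$. Then there is an explicit homogeneous polynomial $F$
  of degree $d$ such that every ABP with help polynomials $H$ that
  computes $F$ has size at least
  \[
  r=\left\lfloor\frac{n^{\floor{\delta/2}}}{2md}\right\rfloor .
  \]
\end{theorem}
\begin{proof}
  We may assume $r\geq1$. Put $b=\ceil{\delta/2}$ and $a=d-b$. Since
  $r\leq n^b$, we can fix distinct monomials $w_1,\ldots,w_r\in X^b$.
  Let $W$ be the span of the degree $a$ polynomials $g_{w_i}$, for
  $g\in G_\delta$ and $1\leq i\leq r$. By (\ref{eq_count}),
  \[
  \dim W+r\ \leq\ r\,(|G_\delta|+1)\ \leq\
  n^{\floor{\delta/2}}\,n^{d-\delta}\ =\ n^a .
  \]
  So there are monomials $u_1,\ldots,u_r\in X^a$ that are linearly
  independent modulo $W$. Gaussian elimination finds them in time
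  polynomial in $m$ and $n^d$. Define
  \[
  F=u_1w_1+u_2w_2+\cdots+u_rw_r .
  \]

  Given an ABP for $F$, write $F=R+\sum_vp_vq_v$ as in
  Lemma~\ref{lemma_cut}. Our hypothesis gives $I_2=I_\delta$, so each
  $R_{w_i}$ lies in $W$. Therefore
  \[
  u_i\ =\ F_{w_i}\ \equiv\ \sum_v q_v(w_i)\,p_v \pmod W
  \qquad (1\leq i\leq r).
  \]
  Modulo $W$, the $p_v$ thus span a space of dimension at least $r$. So
  there are at least $r$ vertices.
\end{proof}

The next corollary contains both Theorem~14 and Corollary~17 of
\cite{AS}, whose bounds are (\ref{eq_AS}) and
$\frac1{d+1}\floor{n^{\epsilon d/2}/2md^2}$
respectively.\footnote{The range of $\epsilon$ is left implicit in
\cite{AS}. For $\frac12<\epsilon\leq1$, the bound (\ref{eq_AS}) follows
from the case $\epsilon=\frac12$ of the corollary. For $\epsilon>1$ it
cannot hold in general, since every homogeneous polynomial of even
degree $d$ has an ABP of size $O(n^{d/2})$.}

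\begin{corollary}
  Let $d$ be even and $0<\epsilon\leq\frac12$. Suppose $h^{(j)}=0$ for
  all $h\in H$ and $2\leq j<(\frac12+\epsilon)d$. Then some explicit
  homogeneous polynomial of degree $d$ requires ABPs with help
  polynomials $H$ of size at least $\floor{n^{\epsilon d}/2md}$.
\end{corollary}
\begin{proof}
  Apply Theorem~\ref{thm_main} with
  $\delta=\ceil{(\frac12+\epsilon)d}$. We have $2\leq\delta\leq d$ and
  $\floor{\delta/2}=\delta-\ceil{\delta/2}\geq\delta-d/2\geq\epsilon d$.
\end{proof}

\subsection{The low degree case}

If labels of degree up to $e$ remain in the program, a path may jump
over degree $a$. However, it must stop close by.

\begin{lemma}\label{lemma_window}
  Suppose an ABP of size $S$ with help polynomials $H$ computes a
  homogeneous polynomial $f$ of degree $d$. For all $e\geq1$ and
  $0\leq a\leq d$ there is an $R\in I_{e+1}$ with
  \[
  \rank M_a(f-R)\leq 4n^{\floor{e/2}}S .
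  \]
\end{lemma}
\begin{proof}
  Expand $f$ into terms as in Lemma~\ref{lemma_cut}, and let
  $R\in I_{e+1}$ be the sum of those that use a part of degree greater
  than $e$. In any other term the running total goes from $0$ to $d$ in
  steps of at most $e$. It therefore meets the interval
  $J=\{i \mid |i-a|\leq\floor{e/2}\}$, which contains $a$ and has at
  least $e$ elements. Split the term at the first vertex $v$ where the
  total lies in $J$. Grouping by $v$ and by the total $i$ gives
  $f-R=\sum_v\sum_{i\in J}p_{v,i}\,q_{v,i}$, with homogeneous factors of
  degrees $i$ and $d-i$.

  Consider one such product $pq$. Expand it according to the $|i-a|$
  letters between the two cuts; these are the first letters of $q$ if
  $i\leq a$, and the last letters of $p$ otherwise. This writes $pq$ as
  a sum of $n^{|i-a|}$ products with factors of degrees $a$ and $d-a$.
  For each of these, $M_a$ has rank at most $1$. Finally,
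  $\sum_{i\in J}n^{|i-a|}\leq4n^{\floor{e/2}}$.
\end{proof}

\begin{theorem}\label{thm_low}
  Let $d$ be even and $0<\epsilon\leq1$. Suppose $h^{(j)}=0$ for all
  $h\in H$ and all $j\geq2$ with $(1-\epsilon)d<j\leq d$. Let $F$ be any
  homogeneous polynomial of degree $d$ with $\rank M_{d/2}(F)=n^{d/2}$,
  such as $\sum_{w\in X^{d/2}}ww$. Then every ABP with help polynomials
  $H$ that computes $F$ has size $S\geq n^{\epsilon d/2}/4$.
\end{theorem}
\begin{proof}
  Let $e=\max\{1,\floor{(1-\epsilon)d}\}$. Then $I_{e+1}=0$ and
  $\floor{e/2}\leq(1-\epsilon)d/2$, so Lemma~\ref{lemma_window} gives
  $n^{d/2}\leq4n^{(1-\epsilon)d/2}S$.
\end{proof}

As $S\geq2$, we also get $S^2\geq n^{\epsilon d/2}/2$. This implies the
bound $n^{\epsilon d/4}/\sqrt{2md}$ of \cite[Theorem~13]{AS}, and the
smaller bound of \cite[Corollary~16]{AS}.

\section{The Remote Point Problem in the Rank Metric}

In this problem we are given a basis of a space $L$ of $N\times N$
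matrices, and we want a matrix $P$ such that $P-Q$ has large rank for
every $Q\in L$. Lemma~\ref{lemma_window} ties it to ABPs with arbitrary
help polynomials, as in \cite[Remark~9]{AS}: for even $d$, if
$P=M_{d/2}(F)$ is at rank distance $\rho$ from $L=M_{d/2}(I_{e+1})$,
then $F$ requires size at least $\rho/(4n^{\floor{e/2}})$. For the
Hamming metric version of the problem, see \cite{APY} and the recent
improvements of Volk \cite{V}.

The following theorem is \cite[Theorem~18]{AS}. We keep the plan of
\cite{APY,AS}, which is to cover the points near $L$ by a few subspaces
and then avoid these greedily. The simplification is in the cover. It
amounts to guessing a few linear relations among the rows, much as in
the kernel attack of Goubin and Courtois on the MinRank problem
\cite{GC}.

\begin{theorem}\label{thm_rmp}
  Fix a finite field $\F_q$ and a constant $c>0$. Let $N$ be large
  enough, and let $\ell,r$ be positive integers with $\ell r<c\log N$.
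  Given a subspace $L\subseteq\F_q^{N\times N}$ of dimension at most
  $\ell N$, we can find in deterministic polynomial time a matrix $P$
  such that $\rank(P-Q)>r$ for all $Q\in L$.
\end{theorem}
\begin{proof}
  Assume $N>5c\log N$, so that $r+\ell+1\leq3\ell r\leq N$. In a matrix
  of rank at most $r$, some $r$ of the first $r+\ell+1$ rows span the
  other $\ell+1$. The number of ways to choose the positions of these
  $r$ rows, and the coefficients that express the other $\ell+1$ rows in
  terms of them, is
  \[
  T=\binom{r+\ell+1}{r}q^{(\ell+1)r}\leq 2^{3\ell r}q^{2\ell r}
  \leq q^{5c\log N}.
  \]
  Thus $T$ is polynomial in $N$, and $T<q^N$. The matrices that obey a
  given choice form a subspace $V$ of codimension $(\ell+1)N$, so $L+V$
  has codimension at least $N$. It suffices to find a $P$ outside all
  $T$ spaces $L+V$.

  For a uniformly random $P$, the expected number of these spaces that
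  contain $P$ is at most $Tq^{-N}<1$. Fix the entries of $P$ one at a
  time, always choosing a value that does not increase the conditional
  expectation. Each conditional probability is obtained by counting the
  solutions of a linear system, so this takes polynomial time. At the
  end, the number of spaces that contain $P$ is less than $1$, and hence
  is $0$.
\end{proof}

\end{document}
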